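\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\AND{\quad\text{and}\quad}
\newcommand\ee{\mathbf e}
\newcommand\ep{\varepsilon}
\newcommand\Ex{\mathsf{E}}
\newcommand\ii{\mathrm{i}}
\newcommand\Ll{\mathcal{L}}
\newcommand\N{\mathbb N}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\R{\mathbb R}
\newcommand\tb{\mathbf{t}}
\newcommand\uno{\mathbf{1}}
\newcommand\wh{\widehat}
\newcommand\Z{\mathbb Z}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{rmks}[equation]{Remarks.}

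\begin{document}
\title[Undecidability of recurrence]{Recurrence of reflected random walk\\ in the quadrant is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reflected random walk moves like an ordinary random walk, except that negative coordinates are replaced by their absolute values. We show that its recurrence has no effective characterisation in dimension two or more. The question is undecidable for an explicit family of couplings of two fixed centred laws on $\Z$ which have all moments of order less than $2$. The same holds for the Lindley process, and for finiteness of the mean exit time from the quadrant. In dimension seven, a finitely supported step law can have a non-recursive set of recurrent states. When one coordinate is reflected and the others are free, we give a necessary and sufficient integral test without moment conditions.
\end{abstract}

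\maketitle

\section{Introduction}\label{sec:intro}

Take i.i.d. random vectors $(Y_n,V_n)$ with law $\mu$ on $\R^r\times\R^s$, and write $S_n=Y_1+\dots+Y_n$ and $Z_n=V_1+\dots+V_n$. \emph{Reflected random walk} (RRW) on $\R_+^r$ is defined by
$$
X_0^x=x\,,\qquad X_n^x=|X_{n-1}^x-Y_n|\,,
$$
with absolute values taken in each coordinate. The pair $(X_n^x,v+Z_n)$ is RRW with $s$ \emph{free} coordinates. If the absolute value is replaced by the positive part, one obtains the \emph{Lindley process} of queueing theory.

On the half-line, the model appears in {\sc Feller}~\cite{Fe}; see \cite{KlWo} for its history. {\sc Peign\'e and Woess}~\cite{PeWo1} proved that it is null recurrent whenever $Y_1$ is centred, non-degenerate, and has a moment of order $3/2$. In higher dimension, every coordinate is a one-dimensional RRW. The coordinates do not act on each other; they only receive dependent input. {\sc Kloas and Woess}~\cite{KlWo} showed that positive recurrence of the coordinates implies positive recurrence of the whole process. They left three problems open.
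\begin{itemize}
\item[(1)] Characterise null recurrence of multidimensional RRW.
\item[(2)] Describe its essential classes in terms of the support of $\mu$.
\item[(3)] Find recurrence criteria for $r=s=1$ when the reflected coordinate is null recurrent.
\end{itemize}
For centred steps in the plane with sufficiently many moments (more than two), {\sc Peign\'e and Woess}~\cite{PeWo2} showed, under a mild support condition, that the Lindley process is recurrent exactly when the correlation is non-negative. Their proof uses the work of {\sc Denisov and Wachtel}~\cite{DeWa} on exit times from cones. The result carries over to RRW when the steps are bounded above; see also {\sc da Costa, Menshikov and Wade}~\cite{CMW}. One might hope for an extension to general step laws, in the manner of the test of {\sc Chung and Fuchs}~\cite{ChFu}.

Our main result, Theorem \ref{thm:main}, shows that (1) has no effective answer, already in the quadrant and just below the second moment. For every recursively enumerable set $E$ we write down step laws $\mu_0,\mu_1,\dots$ on $\Z^2$ such that RRW driven by $\mu_a$ is recurrent if and only if $a\in E$. These laws have the same marginals, which are centred and have all moments of order less than $2$. The functions $1-\wh\mu_a$ are asymptotically equivalent at the origin. So neither the marginals nor the asymptotics of the characteristic function determine recurrence.

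For arbitrary computable laws, undecidability would be trivial, since one could let the tails depend on the run of a machine. Our laws are given by a closed formula, and $a$ only selects which two atoms on each scale exchange their second coordinates. The closest earlier results are those of {\sc Gamarnik}~\cite{Ga1}, \cite{Ga2}, who proved that stability of constrained random walks in orthants is undecidable, as is exact computation of their stationary probabilities. In his model, the jump law may depend on the face on which the walk stands. This supplies the zero tests of a counter machine, and it is not available for RRW.

The short \S 2 contains three general lemmas. In \S 3 we prove the main theorem. The steps live on rapidly growing scales. On each scale, the time-reversed walk can get away from the origin only by solving a knapsack problem, and these problems encode a Diophantine equation.

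In \S 4 we answer (2), also in the negative. Theorem \ref{thm:class} gives a \emph{finitely supported} law on $\Z^7$ whose RRW is positive recurrent and has a non-recursive essential class.

Finally, \S 5 solves (3). Theorem \ref{thm:free} is a necessary and sufficient integral test for one reflected and any number of free coordinates, valid for lattice and non-lattice laws without moment conditions. It builds on the treatment of oscillating random walk on $\Z$ by {\sc Kemperman}~\cite{Ke}.

\section{Preliminaries on foldings and recurrence}\label{sec:prelim}

We use the maximum norm $\|\cdot\|$, with open balls $B(z,\delta)$. Inequalities and maxima of vectors are understood coordinatewise, and $\uno=(1,\dots,1)$. Let $(\xi_n^x)$ be any of the processes above, started at $x$. It arises by iterating i.i.d. maps with Lipschitz constant $1$, so that
\begin{equation}\label{eq:lip}
\|\xi_n^x-\xi_n^{x'}\|\le\|x-x'\|\,.
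\end{equation}
Its Green function is $G(x,B)=\sum_n\Prob[\xi_n^x\in B]$. The following is the usual last exit argument.

\begin{lem}\label{lem:dich}
\emph{(a)} If $G\bigl(x,B(z,\delta)\bigr)=\infty$, then $(\xi_n^z)$ visits $B(z,2\delta)$ infinitely often almost surely.
\\[3pt]
\emph{(b)} If $G(0,B)<\infty$ for all bounded $B$, then $\|\xi_n^x\|\to\infty$ almost surely for every $x$. Otherwise, $\liminf\|\xi_n^x\|<\infty$ almost surely for every $x$.
\end{lem}

\begin{proof}
Put $B=B(z,\delta)$, and let $q_l$ be the probability that $(\xi_n^z)$ avoids $B(z,2\delta)$ at all times $n\ge l$. By \eqref{eq:lip}, the process started anywhere in $B$ avoids $B$ at all times $n\ge l$ with probability at least $q_l$. At most $l$ of the events $[\xi_n^x\in B,\ \xi^x_{n+j}\notin B \text{ for all } j\ge l]$ can occur together. Hence $q_l\,G(x,B)\le l$, which gives (a). Part (b) follows from (a), \eqref{eq:lip} and the Borel--Cantelli lemma.
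\end{proof}

We call the two cases of (b) \emph{transient} and \emph{recurrent}. On a lattice, recurrence means that the chain is almost surely absorbed by a recurrent class.

Write $f_y(x)=|x-y|$ for the \emph{folding} at $y$.

\begin{lem}\label{lem:sandwich}
Let $F=f_{y_1}\circ\dots\circ f_{y_n}$ and $s_j=y_1+\dots+y_j$, with $s_0=0$. For $x\ge0$,
$$
\max\Bigl\{x-s_n\,,\ \max_{0\le j\le n}(-s_j)\Bigr\}\le F(x)\le
\max\Bigl\{x-s_n\,,\ \max_{1\le j\le n}(y_j-s_{j-1})\Bigr\}.
$$
The left hand side is the corresponding composition of Lindley maps. If every sum of consecutive $y_j$ has norm at most $\eta$, then $\|F(x)-x\|\le2\eta$.
\end{lem}

\begin{proof}
Use induction and $\max\{x-y,0\}\le f_y(x)\le\max\{x-y,y\}$.
\end{proof}

\begin{lem}\label{lem:wald}
Let $(D_t)$ be a real compound Poisson martingale with variance $\sigma^2>0$ per unit time and jumps of size at most $b$, started at $x\in[0,z]$. Its exit time $T$ from $[0,z]$ satisfies
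$$
\Prob[D_T>z]\le\frac{x+b}{z}\AND \sigma^2\,\Ex(T)\le(x+b)(z+2b)\,.
$$
\end{lem}

\begin{proof}
The variable $D_T+b$ lies in $[0,z+2b]$ and has mean $x+b$. Its variance is $\sigma^2\Ex(T)$ by Wald's identity.
\end{proof}

\section{Reflection in both coordinates of the quadrant}\label{sec:quadrant}

In this section $r=2$ and $s=0$.

\begin{thm}\label{thm:main}
Let $E\subset\N_0$ be recursively enumerable. The probability measures $\mu_a$ $(a\in\N_0)$ on $\Z^2$ defined in \eqref{eq:mu} below have the following properties.
\begin{itemize}
\item[(i)] The two marginals of $\mu_a$ do not depend on $a$. They are centred and have finite moments of every order less than $2$.
\item[(ii)] For all $a,a'$, one has $\sum_y\|y\|^2\,|\mu_a(y)-\mu_{a'}(y)|<\infty$ and
$$
1-\wh\mu_a(\theta)\sim1-\wh\mu_{a'}(\theta)\quad\text{as }\;\theta\to0\,.
$$
\item[(iii)] RRW driven by $\mu_a$ is null recurrent if $a\in E$, and transient if $a\notin E$. The same holds for the Lindley process. The exit time of $(S_n)$ from $\R_+^2$ has infinite expectation if and only if $a\in E$.
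\end{itemize}
\end{thm}

\noindent\textbf{A. A knapsack problem}

\smallskip\noindent
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is a polynomial $P$ with integer coefficients such that $a\in E$ if and only if $P(a,\cdot)$ has a zero in non-negative integers. We reduce the degree in the standard way. Take $x_1=a$ as a first equation, introduce unknowns for the monomials of $P$ and their partial products, and express each product $z=xy$ by $w=x+y$ and $2z=w^2-x^2-y^2$. This gives $m,p\in\N$ and vectors $\alpha_i,\beta_i,\gamma\in\Z^p$ such that
$$
a\in E\iff\sum_{i=1}^m(\alpha_ix_i+\beta_ix_i^2)=\gamma+a\,\ee_1\quad\text{for some }\;x\in\N_0^m\,.
$$
Here $\ee_i$ denotes a unit vector. Put $q=p+m+1$ and define elements of $\Z^p\times\Z^m\times\Z=\Z^q$ by
$$
\varphi_i(j)=(\alpha_ij+\beta_ij^2,\ \ee_i,\ 1)\AND\psi(a)=(\gamma+a\,\ee_1,\ \uno,\ m)\,.
$$
Then $a\in E$ if and only if $\psi(a)$ is a sum of vectors $\varphi_i(j)$ with $j\in\N_0$. As in the classical reductions to the knapsack problem, we read vectors as digit strings. For $z\in\Z^q$ and $k\in\N$, let $[z]_k=\sum_{l=1}^qz_l\,k^{3(l-1)}$, and set
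$$
g_k(i,j)=[\varphi_i(j)]_k\AND h_k(j)=[\psi(j)]_k\qquad(1\le i\le m,\ 0\le j\le k).
$$
We call the $g_k(i,j)$ the \emph{generators}. All digits are $O(k^2)$, so uniformly in $i,j$,
\begin{equation}\label{eq:sizes}
g_k(i,j)\sim k^{3(q-1)}\AND h_k(j)\sim m\,k^{3(q-1)}\,.
\end{equation}

\begin{lem}\label{lem:knap}
Fix $a$ and let $k$ be large. If $a\in E$, then $h_k(a)$ is a sum of $m$ generators. If $a\notin E$, then it is not a sum of generators, even with repetitions. In both cases, every sum of $m+1$ generators exceeds $h_k(a)$.
\end{lem}

\begin{proof}
The first claim holds as soon as $k$ exceeds the entries of one solution. The last one follows from \eqref{eq:sizes}. Suppose that $h_k(a)$ is a sum of generators. There are at most $m$ of them, so the sum of the corresponding $\varphi_i(j)$ differs from $\psi(a)$ by a vector $z$ with entries $O(k^2)$ and $[z]_k=0$. The first non-zero entry of $z$ would be divisible by $k^3$. Hence $z=0$ and $a\in E$.
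\end{proof}

\noindent\textbf{B. The step laws}

\smallskip\noindent
Let $d=3q+2$ and $L=10^{12}d$. For $k\ge1$ put
$$
H=H_k=k^d,\qquad R_k=2^{k^3-1},\qquad p_k=\frac{((k-1)!)^{2d}}{R_k^2}\,,\qquad\ep_k=2^{-2k^2}.
$$
Also put $A_j=k^4h_k(j)$ and $A_j'=H-A_j$. The \emph{letters of level $k$} are the following vectors, each with a \emph{weight}. Different entries of the list count as different letters.
\begin{itemize}
\item[(I)] For $i=0,\dots,d$, the letters $v_i=(-H,H+k^i)$ and $v_i'=(H+k^i,-H)$, each with weight $1$. In addition, the letter $-L(1+k+\dots+k^d)\uno$ with weight $1/L$.
\item[(II)] For each $(i,j)$, with $g=k^4g_k(i,j)$, the \emph{transfer} $(-g,g)$ and the letters $(H+g,-H-g)$ and $(-H,H)$. Each has weight $1/(m(k+1))$.
\item[(III)] For $j=0,\dots,k$, the letters $(A_j'+H,-H)$ and $(-H,A_j+H)$, together with
$$
\begin{aligned}
&(A_j,-H)\AND(-H,A_j')&&\text{if }j\ne a\,,\\
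&(A_j,A_j')\AND(-H,-H)&&\text{if }j=a\,.
\end{aligned}
$$
Each has weight $\ep_k$. We call $(A_a,A_a')$ the \emph{key}.
\end{itemize}
A letter $y$ of level $k$ stands for the step $R_ky$. We define
\begin{equation}\label{eq:mu}
\mu_a=\frac1\lambda\sum_{k\ge1}p_k\sum_{y\text{ of level }k}\operatorname{weight}(y)\;\delta_{R_ky}\,.
\end{equation}
The normalising constant $\lambda$ is finite and does not depend on $a$. Both marginals charge $-1$, because of level $1$.

From now on, $c$ and $C$ are positive constants which do not depend on $k$, and all estimates are for large $k$. By \eqref{eq:sizes}, the numbers $g$ and $A_j$ then lie in $[k^4,H/2]$. Every letter other than the key and the transfers has an entry $\le-H$. We call these letters \emph{blocking}. Note that
\begin{equation}\label{eq:scales}
p_kR_k^2H_k^2=(k!)^{2d}=p_{k+1}R_{k+1}^2\AND\rho_k:=R_{k+1}/R_k=2^{3k^2+3k+1}.
\end{equation}

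\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
The two alternatives in (III) have the same marginals. In each of (I), (II) and (III), the weighted sum of the letters is zero. Letters of level $k$ have norm $O(H_k)$ and bounded total weight, and $\sum_kp_k(R_kH_k)^\beta<\infty$ for $\beta<2$. This proves (i).

The measures $\mu_a$ and $\mu_{a'}$ differ in at most eight letters per level, each of weight $\ep_k$, and $\sum_k\ep_k(k!)^{2d}<\infty$. This gives the first claim of (ii). As both measures are centred, $\wh\mu_a(\theta)-\wh\mu_{a'}(\theta)=O(\|\theta\|^2)$. On the other hand, the letters $v_d=H(-1,2)$ and $v_d'=H(2,-1)$ show that
$$
\liminf_{\theta\to0}\ \operatorname{Re}\bigl(1-\wh\mu_a(\theta)\bigr)\big/\|\theta\|^2\ge c\,(k!)^{2d}
$$
for every $k$. So this quotient tends to infinity, and (ii) follows.
\end{proof}

For (iii) we pass to continuous time. Let each letter $y$ of level $k$ arrive at the times of a Poisson process with rate $p_k\operatorname{weight}(y)$, all these processes being independent. Let $S_t$ be the sum of the steps arriving in $(0,t]$, and $S_t^{(k)}$ the sum of those of level at most $k$. Let $F_{(u,t]}$ be the composition of the foldings at the steps arriving in $(u,t]$, where the \emph{latest step is applied first}. Thus $F_{(0,t]}=F_{(0,u]}\circ F_{(u,t]}$. Given their number, the steps in $(0,t]$ are i.i.d. with law $\mu_a$, and we may reverse their order. Therefore
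\begin{equation}\label{eq:green}
G(0,B)=\lambda\;\Ex\int_0^\infty 1_B\bigl(F_{(0,t]}(0)\bigr)\,dt\,,
\end{equation}
and likewise for the Lindley process.

Let $\lambda_k$ be the total rate of level $k$, and let $\Lambda_k=\sum_{j\ge k}\lambda_j$. The first arrival time $\tb_k$ of a letter of level at least $k$ is exponential with rate $\Lambda_k$. All steps of level at most $k$ are bounded by $b_k=2LH_kR_k$, and
\begin{equation}\label{eq:rates}
p_k\le\lambda_k\le\Lambda_k\le(2d+7)\,p_k\,,\qquad b_k=o(R_{k+1})\,.
\end{equation}
Write $S^{(k)}=(D+N,D-N)$. Both $D$ and $N$ are martingales. Their variances per unit time, $\sigma_k^2$ and $\nu_k^2$, satisfy
\begin{equation}\label{eq:var}
L\,(k!)^{2d}\le\sigma_k^2\le C\,(k!)^{2d}\AND\nu_k^2\le(8d+21)\,(k!)^{2d}.
\end{equation}
Indeed, the lower bound comes from the letter of weight $1/L$, which does not move $N$. The other letters in (I) and (II) have total weight $2d+5$ and move $N$ by at most $2HR_k$. The letters in (III) and the lower levels contribute $o\bigl((k!)^{2d}\bigr)$.

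\medskip

\noindent\textbf{C. Transience}

\smallskip\noindent
Suppose that $a\notin E$.

\begin{lem}\label{lem:barrier}
Let $y_1,\dots,y_{m+2}$ be letters of level $k$. If both entries of $y_1$ exceed $-k^4$, then $y_1$ is the key. If both entries of all partial sums exceed $-k^4$, then the key also occurs among $y_2,\dots,y_{m+2}$.
\end{lem}

\begin{proof}
Every letter except the key has an entry $\le-k^4$, which gives the first claim. Suppose that the key does not occur again. As long as it is followed by transfers only, the partial sum is $(k^4h,H-k^4h)$, where $h$ is $h_k(a)$ minus a sum of generators. We have $h\ge0$ by assumption, and $h\ne0$ by Lemma \ref{lem:knap}. So both entries are at most $H-k^4$, and the next letter cannot be blocking. Hence $y_2,\dots,y_{m+2}$ are all transfers. But then $h<0$ at the end, by Lemma \ref{lem:knap}, a contradiction.
\end{proof}

\begin{pro}\label{pro:trans}
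For every $K\ge0$, the first time $\tau$ at which a coordinate of $S_t$ is less than $-K$ has finite expectation.
\end{pro}

\begin{proof}
Let $u_k=\Ex(\tau\wedge\tb_k)$. These numbers are finite and increase to $\Ex(\tau)$. It suffices to show that $u_{k+1}-u_k\le\delta_k(1+u_k)$ with summable $\delta_k$.

Let $\zeta_1<\zeta_2<\dots$ be the arrival times of level $k$, let $y_1,y_2,\dots$ be the corresponding letters, and put $\zeta=\zeta_{m+2}$. Since $\tb_k=\zeta_1\wedge\tb_{k+1}$, we have
$$
u_{k+1}-u_k=\Ex(\Delta)\,,\quad\text{where}\quad\Delta=(\tau\wedge\tb_{k+1}-\zeta_1)^+.
$$
\emph{Step 1.} We first dispose of large fluctuations of the lower levels. Let
$$
\Omega_1=\Bigl[\,\sup_{t\le\zeta}\|S_t^{(k-1)}\|>k^4R_k/2\Bigr].
$$
By \eqref{eq:scales}--\eqref{eq:var}, each coordinate $U$ of $S^{(k-1)}/R_k$ has jumps of size at most $1$ and variance at most $Cp_k$ per unit time. Hence $\Ex(e^{\pm\eta U_t})\le\exp(C\eta^2p_kt)$ for $0<\eta\le1$. The time $\zeta$ is independent of $U$ and is a sum of $m+2$ independent exponentials of rate $\lambda_k\ge p_k$. For a small fixed $\eta$, Doob's inequality gives
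$$
\Prob(\Omega_1)\le4e^{-\eta k^4/2}\,\Ex\bigl(e^{C\eta^2p_k\zeta}\bigr)\le Ce^{-ck^4}.
$$
As $\Delta\le\tb_{k+1}$, and $\tb_{k+1}$ is independent of $\Omega_1$, we get
$\Ex(\Delta\,;\Omega_1)\le C\,4^{(k+1)^3}e^{-ck^4}$. This is summable.
\\[3pt]
\emph{Step 2.} Let $\tau'$ be defined like $\tau$, but for $S^{(k-1)}$, and let $\Omega_2=[\zeta_1<\tau'\wedge\tb_{k+1}]$. Then $\Delta=0$ outside $\Omega_2$. Since $\zeta_1$ is exponential and independent of $\tau'\wedge\tb_{k+1}$,
$$
\Prob(\Omega_2)=\lambda_k\,\Ex(\zeta_1\wedge\tau'\wedge\tb_{k+1})=\lambda_ku_k\,.
$$
The event $\Omega_2$, the time $\zeta-\zeta_1$ and the letters $y_j$ are independent. Each $y_j$ is the key with probability at most $\ep_k$.

Outside $\Omega_1$, if $j\le m+2$ and $\tau\wedge\tb_{k+1}>\zeta_j$, then both entries of $y_1+\dots+y_j$ are at least $-K/R_k-k^4/2>-k^4$. By Lemma \ref{lem:barrier}, $\Delta>0$ then requires $y_1$ to be the key, and $\Delta>\zeta-\zeta_1$ requires a second key. Consequently
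\begin{align*}
\Ex\bigl(\Delta\wedge(\zeta-\zeta_1)\,;\Omega_1^c\bigr)&\le(m+1)\,\ep_k\,u_k\,,\\
\Prob\bigl[\tau\wedge\tb_{k+1}>\zeta\,,\ \Omega_1^c\bigr]&\le(m+1)\,\ep_k^2\,\lambda_k\,u_k\,.
\end{align*}
\emph{Step 3.} On the last event, $0\le K+D_\zeta\le Cb_k$. The time $\tau\wedge\tb_{k+1}$ comes no later than the first moment when $K+D$ is negative. We apply Lemma \ref{lem:wald} to $K+D$, restarted at $\zeta$, with $z=\sigma_k/\sqrt{\Lambda_{k+1}}$. This number is of order $R_{k+1}$, hence much larger than $b_k$. If $K+D$ leaves $[0,z]$ upwards, we bound the remaining time by the waiting time for $\tb_{k+1}$. So the conditional expectation of $\tau\wedge\tb_{k+1}-\zeta$ is at most
$$
\frac{Cb_kz}{\sigma_k^2}+\frac{Cb_k}{z\,\Lambda_{k+1}}\le\frac{Cb_k}{\sigma_k\sqrt{\Lambda_{k+1}}}\le\frac{C}{\sqrt{p_kp_{k+1}}}\le\frac{C\rho_k}{p_k}\,.
$$
Altogether, $\Ex(\Delta\,;\Omega_1^c)\le C(\ep_k+\ep_k^2\rho_k)\,u_k$. Since $\ep_k^2\rho_k=2^{-k^2+3k+1}$ is summable, the proof is complete.
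\end{proof}

\noindent\textbf{D. Recurrence}

\smallskip\noindent
Now suppose that $a\in E$. We write $Q(x)=[0,x]^2$.

\begin{lem}\label{lem:word}
Let $t_k=k^{-3}/p_k$. With probability at least $\ep_k\,e^{-Ck\log k}$, the map $F_{(0,t_k]}$ sends $Q(2b_k)$ into $Q(2R_k)$.
\end{lem}

\begin{proof}
We first find a word of level $k$ whose foldings send $Q(4LH)$ into $Q(1)$. The map $\Phi_i=f_{v_i'}\circ f_{v_i}$ is given by
$$
\Phi_i(x_1,x_2)=\bigl(|x_1-k^i|\,,\ H+|x_2-H-k^i|\bigr).
$$
So it folds both $x_1$ and $x_2-H$ at $k^i$. Apply $\Phi_d$ a total of $4L$ times, and then each of $\Phi_{d-1},\dots,\Phi_0$ a total of $k$ times. After the block belonging to $\Phi_i$, both $x_1$ and $x_2-H$ lie in $[0,k^i]$. Thus all of $Q(4LH)$ ends within distance $1$ of $(0,H)$. By Lemma \ref{lem:knap}, there are $m$ transfers whose foldings take $(0,H)$ to $(A_a,A_a')$. The folding at the key takes this point to $0$.

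We have found letters $y_1,\dots,y_\ell$ with $\ell\le Ck$ such that $f_{y_1}\circ\dots\circ f_{y_\ell}$ sends $Q(4LH)$ into $Q(1)$. One of them is the key, and the others have weight at least $c/k$. The probability that the letters of level at least $k$ arriving in $(0,t_k]$ are exactly $y_1,\dots,y_\ell$, in this order, is
$$
e^{-\Lambda_kt_k}\,\frac{(p_kt_k)^\ell}{\ell!}\prod_{j=1}^\ell\operatorname{weight}(y_j)\ge\ep_k\,e^{-Ck\log k}.
$$
The foldings at the corresponding steps send $Q(2b_k)$ into $Q(R_k)$.

Independently of this, $\|S_t^{(k-1)}\|\le\eta:=R_k/(4\ell+4)$ for all $t\le t_k$, with probability at least $1-C\ell^2k^{-3}\ge1/2$. This is Kolmogorov's inequality. In that case, each of the $\ell+1$ intervening blocks of lower-level steps moves points by at most $4\eta$, by Lemma \ref{lem:sandwich}. All maps are $1$-Lipschitz, so these blocks change the result by at most $R_k$.
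\end{proof}

The next lemma uses the strong positive correlation expressed by \eqref{eq:var}.

\begin{lem}\label{lem:climb}
There is a finite stopping time $T$ such that, with probability at least $\rho_k^{-5/4}$, the map $F_{(0,T]}$ sends $Q(2R_{k+1})$ into $Q(2b_k)$.
\end{lem}

\begin{proof}
Let $M=7^4$ and $b=b_k$. We describe a \emph{round} with parameter $x\in[b,3R_{k+1}]$. Start $D$ at $x$ and $N$ at $0$, and stop at the first time $T'$ when $D<|N|$ or $D>2Mx$. This is no later than the exit time of $D$ from $[0,2Mx]$. By Lemma \ref{lem:wald}, Wald's identity, \eqref{eq:var} and the choice of $L$,
$$
\Ex(T')\le8Mx^2/\sigma_k^2\AND\Ex|N_{T'}|\le\bigl(\nu_k^2\,\Ex(T')\bigr)^{1/2}\le x/4\,.
$$
Let $\Omega'$ be the event that $D_{T'}>2Mx$ and $D_{T'}-|N_{T'}|\ge Mx$. Outside $\Omega'$ we have $D_{T'}\le2|N_{T'}|$, and in every case $D_{T'}\le3Mx$. Hence
$$
x=\Ex(D_{T'})\le3Mx\,\Prob(\Omega')+x/2\,,
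$$
so that $\Prob(\Omega')\ge1/(6M)$. Moreover, by \eqref{eq:scales}--\eqref{eq:var},
$$
\Prob[\tb_{k+1}\le T']\le\Lambda_{k+1}\,\Ex(T')\le\frac{72M(2d+7)}{L}\le\frac1{42M}\,.
$$
Thus the round \emph{succeeds} with probability at least $1/(7M)=M^{-5/4}$, in the following sense: no letter of level above $k$ arrives, and $x\uno+S_t$ stays non-negative and ends at a point $\ge Mx\uno$.

Let $I$ be minimal with $M^Ib\ge3R_{k+1}$. Then $M^I\le3MR_{k+1}/b\le\rho_k$. Play consecutive rounds with $x=b,Mb,\dots,M^{I-1}b$, each with the increments of $S$ after the end of the previous one. Let $T$ be the end of the last round. All rounds succeed with probability at least $M^{-5I/4}\ge\rho_k^{-5/4}$. In that case, all steps in $(0,T]$ have norm at most $b$, we have $S_t\ge-b\uno$ for $t\le T$, and $S_T\ge2R_{k+1}\uno$. The upper bound in Lemma \ref{lem:sandwich} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
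Let $a\notin E$. By Lemma \ref{lem:sandwich}, $F_{(0,t]}(0)\in Q(K)$ implies $\tau>t$. For the Lindley process the two statements are equivalent. Proposition \ref{pro:trans} and \eqref{eq:green} show that both processes are transient. With $K=0$, the proposition also shows that the mean exit time is finite.

Let $a\in E$, and fix a large $k_0$. For $k=k_0,\dots,l$ in turn, run the experiment of Lemma \ref{lem:word} and then that of Lemma \ref{lem:climb}. Let $T_l$ be the final time. By the strong Markov property, all experiments succeed with probability at least
$$
\pi_l=\prod_{k=k_0}^l\ep_k\,\rho_k^{-5/4}\,e^{-Ck\log k}.
$$
Since later steps are applied first, $F_{(0,T_l]}$ then sends $Q(2R_{l+1})$ into $Q(2R_{k_0})$.

Consider the next time interval of length $c/p_{l+1}$, with $c$ small. With probability at least $1/2$, no letter of level above $l$ arrives in it, and $\|S_t-S_{T_l}\|\le R_{l+1}/2$ throughout. This follows from \eqref{eq:scales}--\eqref{eq:var} and Kolmogorov's inequality. For all $t$ in this interval, $F_{(T_l,t]}(0)\in Q(2R_{l+1})$ by Lemma \ref{lem:sandwich}. Now \eqref{eq:green} gives $G\bigl(0,Q(2R_{k_0})\bigr)\ge c\,\pi_l/p_{l+1}$ for every $l$, and
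$$
\log_2\frac{\pi_l}{p_{l+1}}=2l^3-\Bigl(2+\frac{15}4\Bigr)\frac{l^3}3+O(l^2\log l)=\frac{l^3}{12}+O(l^2\log l)\,.
$$
So the Green function is infinite, and RRW is recurrent. It is not positive recurrent, because by (i) and \cite{PeWo1} its coordinates are null recurrent.

The Lindley process is dominated by RRW, so it is recurrent too, and its coordinates are null recurrent because they are centred. Also $\Ex(\tau)=\infty$ for $K=2R_{k_0}$. With positive probability, the first step is a key with both entries larger than $K$. Hence $\Ex(\tau)=\infty$ for $K=0$ as well.
\end{proof}

\begin{rmks}
(a) Choose $E$ non-recursive. Then no algorithm decides from $a$ whether RRW driven by $\mu_a$ is recurrent. Repeating a coordinate gives the same conclusion for every $r\ge2$. For $r=1$, property (i) alone implies recurrence.
\\[3pt]
(b) Choose $a\in E$ and $a'\notin E$. By (i) and (ii), no criterion for recurrence in the quadrant can depend only on the marginals and on the asymptotic equivalence class of $1-\wh\mu$ at the origin.
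\\[3pt]
(c) The laws $\mu_a$ are lacunary. The theorem does not exclude criteria for more regular classes, such as domains of attraction of stable laws.\qed
\end{rmks}

\section{Essential classes}\label{sec:classes}

For $r=1$, the essential class of RRW is an interval. The examples in \cite[\S 4]{KlWo} show that in higher dimension it can omit points near the origin. It can in fact be far more complicated.

\begin{thm}\label{thm:class}
There is a finitely supported probability measure on $\Z^7$, with rational weights, whose RRW on $\N_0^7$ has a unique essential class $\Ll$, is positive recurrent on $\Ll$, and is such that $\Ll$ is not recursive. Thus no algorithm decides from $x$ whether the walk started at $x$ returns to $x$ almost surely.
\end{thm}

\begin{proof}
\emph{Step 1: the machine.} A two-counter machine has finitely many states and transitions $q\to q'$. A transition does nothing, or adds $1$ to one counter, or subtracts $1$ from one counter, or tests one counter. Subtraction is permitted only when the counter is positive, and a test only when it is zero. By {\sc Minsky}~\cite{Mi}, there is such a machine, with an initial state $q_*$ and a final state, for which the following set is not recursive: the set $E$ of all $a$ such that the final state can be reached from $q_*$ with counters $(a,0)$.

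We may assume that the final state has no outgoing transitions and is only reached with empty counters. We replace every test by two consecutive copies of it, joined by a new intermediate state. Next, we let the states record the time modulo $3$, and add idle transitions at the end. We can then assume that the states are $0,\dots,n$, where $0$ is final, and that each state has a \emph{phase} $\phi(q)\in\{1,2,3\}$ which every transition raises by $1$ modulo $3$, with $\phi(0)=1$.

Following {\sc Hopcroft and Pansiot}~\cite{HoPa}, we encode states in $\N_0^3$ by
$$
\kappa(q)=q\,\ee_{\phi(q)}+(n+1)(n+1-q)\,\ee_{\phi(q)+1}\,,
$$
with indices modulo $3$. Put $H=(n+1)^2$. Then $\kappa(0)=(0,H,0)$, while all entries of $\kappa(q)$ are less than $H$ for $q\ne0$. For every transition $q\to q'$ and every state $p$,
\begin{equation}\label{eq:control}
\kappa(p)+\kappa(q')-\kappa(q)\ge0\quad\Longrightarrow\quad p=q\,.
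\end{equation}
Indeed, $\kappa(q')-\kappa(q)$ is negative in the coordinates $\phi(q)$ and $\phi(q)+1$, which forces $\phi(p)=\phi(q)$. The first of these coordinates then gives $p\ge q$. The second gives $(n+1)(q-p)+q'\ge0$, that is, $p\le q$.
\\[3pt]
\emph{Step 2: the steps.} We view $\Z^7$ as $\Z^3\times\Z^2\times\Z^2$, with one pair of coordinates for each counter. Each transition $q\to q'$ gives a step whose first part is $\kappa(q')-\kappa(q)$. The pair of the counter concerned is $(1,1)$ for addition, $(-1,-1)$ for subtraction, and $(0,2)$ for a test. The pair of an untouched counter is $(0,0)$.

There are also \emph{auxiliary} steps. Their first part is $(-H,H+\eta_2,\eta_3)$ or $(H+\eta_1,-H,0)$ with $\eta_i\in\{0,1\}$. Each of their two pairs is an arbitrary $(\alpha,\beta)$ with $-1\le\alpha\le\beta\le2$.

We give all these steps positive rational probabilities. We put equal probabilities, close to $1/2$, on
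$$
(-H,H+1,1;\,1,1;\,1,1)\AND(H+1,-H,0;\,0,0;\,0,0)\,,
$$
whose sum is $\uno$. Every marginal then has positive mean, and its support generates $\Z$. By the main theorem of \cite[\S 4]{KlWo}, RRW has a stationary probability distribution.
\\[3pt]
\emph{Step 3: the essential class.} The point $z_*=(0,H,0;\,0,2;\,0,2)$ can be reached from every point. To see this, apply an auxiliary step of the first kind, followed by one of the second kind with zero pairs. This folds $x_1$, $x_2-H$ and $x_3$ at $\eta_1,\eta_2,\eta_3$, and folds each pair at an admissible $(\alpha,\beta)$. All these parameters can be chosen independently, and may be zero. By repetition we bring the first three numbers to $0$. Foldings at $(1,1)$ bring a pair into $\{0,1\}^2$. From there, foldings at $(1,1)$ and $(0,1)$ lead to $(0,0)$, and the folding at $(0,2)$ leads to $(0,2)$.

So there is a unique essential class $\Ll$, namely the set of points which can be reached from $z_*$, and it is positive recurrent. It is contained in
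$$
\mathcal C=\{x\in\N_0^7:\ x_5\le x_4+2\,,\ x_7\le x_6+2\}\,,
$$
because $\mathcal C$ is invariant. Indeed, let $u'\le u+2$ and $\alpha\le\beta\le2$. If $u'\ge\beta$, then $|u'-\beta|-|u-\alpha|\le u'-\beta-u+\alpha\le2$. If $u'<\beta$, then $|u'-\beta|\le2$.
\\[3pt]
\emph{Step 4: paths read backwards.} We represent a counter value $u$ by the pair $(u,u+2)$. Its preimages which satisfy the inequality of $\mathcal C$ are as follows.
\begin{itemize}
\item Under the folding at $(1,1)$, the only one is $(u+1,u+3)$.
\item Under the folding at $(-1,-1)$, there is one only if $u\ge1$, and it is $(u-1,u+1)$.
\item Under the folding at $(0,2)$, there is one only if $u=0$, and it is $(0,0)$. In turn, the only preimage of $(0,0)$ under this folding is $(0,2)$.
\end{itemize}
So backward steps in $\mathcal C$ perform exactly the permitted operations on the counters, a test being performed by its two copies together.

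We claim that $z(a)=\bigl(\kappa(q_*);\,a,a+2;\,0,2\bigr)$ lies in $\Ll$ if and only if $a\in E$. This will prove the theorem. If $a\in E$, then a halting run, read backwards, is a path of RRW from $z_*$ to $z(a)$.

Conversely, take a path from $z_*$ to $z(a)$. It stays in $\mathcal C$. Read it backwards from $z(a)$. Suppose that the steps read so far form a permitted run from $q_*$ to a state $p\ne0$, that the pairs are as in the list above, and that the first part of the current point is $\le\kappa(p)$. This holds at the beginning. The current point is not $z_*$, since its second coordinate is less than $H$. So there is a preceding point $x$ and a step $y$ leading from it to the current one. As $0\le x\le f_y(x)+y$, the first part of $y$ is $\ge-\kappa(p)$. Thus $y$ is not auxiliary, and by \eqref{eq:control} it belongs to a transition $p\to p'$. The first part of $x$ is then $\le\kappa(p')$, and the list shows that the transition is permitted. The path is finite, so the run must reach the state $0$. Hence $a\in E$.
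\end{proof}

\section{One reflected coordinate and free coordinates}\label{sec:free}

We now let $r=1$, with $s$ arbitrary, and assume only that $\Prob[Y_1>0]>0$. In the lattice case, we normalise so that the support of $Y_1$ generates $\Z$. Let $\Ll$ be the interval of $\R_+$, resp. $\N_0$, on which $(X_n^x)$ is topologically irreducible; see \cite[\S 3]{KlWo}. Fix any $\ep>0$, and for $(t,\theta)\in\R\times\R^s$ put
$$
w(t,\theta)=(1-|t|/\ep)_+^2\prod_{j=1}^s(1-|\theta_j|/\ep)_+^2\,.
$$

\begin{thm}\label{thm:free}
The process $(X_n^x,v+Z_n)$ is recurrent if and only if
$$
\lim_{q\uparrow1}\int w(t,\theta)\exp\Biggl(2\sum_{n=1}^\infty\frac{q^n}n\,
\Ex\Bigl(\cos(tS_n)\,e^{\ii\langle\theta,Z_n\rangle}\,;\,S_n>0\Bigr)\Biggr)\,dt\,d\theta=\infty\,.
$$
In that case, for all $x\in\Ll$ and $v\in\R^s$, it returns to every neighbourhood of $(x,v)$ infinitely often almost surely.
\end{thm}

For $s=0$ and integer steps, this is a form of the criterion of \cite{Ke}; see also {\sc Br\'emont}~\cite{Br}.

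\begin{proof}
Let $(S_j',Z_j')$ be an independent copy of $(S_i,Z_i)$. Call $i$ a \emph{ladder epoch} if $S_i>S_{i'}$ for all $i'<i$, and likewise for the copy. Let $W(B)$ be the expected number of pairs $(i,j)$ of ladder epochs of the two walks with $(S_i-S_j',Z_i+Z_j')\in B$. Write $Q_c(h,z)$ for the closed cube with centre $(h,z)$ and radius $c$.
\\[3pt]
\emph{Step 1: merging the two walks.} Given $h\in\R$, define a lattice path $(i_n,j_n)$ from $(0,0)$ as follows. At $(i,j)$, increase $i$ if $S_i\le h+S_j'$, and increase $j$ otherwise. Each move uses a fresh increment with law $\mu$. Hence
$$
\bigl(|h+S'_{j_n}-S_{i_n}|\,,\ Z_{i_n}+Z'_{j_n}\bigr)
$$
is a version of our process started at $(|h|,0)$.

A pair $(i,j)$ of ladder epochs is visited by the path if
$$
\max_{i'<i}S_{i'}\le h+S_j'<S_i\qquad\text{or}\qquad h+\max_{j'<j}S'_{j'}<S_i\le h+S_j'\,.
$$
In the first case, the path cannot leave the rectangle $[0,i]\times[0,j]$ by increasing its first coordinate, and it can leave by increasing the second one only at $(i,j)$. The other case is analogous.
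\\[3pt]
\emph{Step 2: comparison of $W$ and $G$.} Choose $\delta>0$ such that $\delta\le Y_1\le1/\delta$ and $\|V_1\|\le1/\delta$ hold with probability $\pi>0$. Call such increments \emph{good}. Given $c>0$, let $l=\lfloor c/\delta\rfloor+1$ and $c'=c+l/\delta$.

Consider a pair $(i,j)$ counted by $W(Q_c(h,z))$. With conditional probability $\pi^l$, the next $l$ increments of the walk whose turn it would be at $(i,j)$ are good. It then overtakes the other one within $l$ steps. By Step 1, the pair at which it first does so is visited. Each visited pair arises in this way from at most $2l$ pairs. Therefore
\begin{equation}\label{eq:WG}
W\bigl(Q_c(h,z)\bigr)\le2l\,\pi^{-l}\,G\bigl((|h|,0),Q_{c'}(0,z)\bigr).
\end{equation}
For the converse, take $h=0$. By induction, the resting walk always stands at a ladder epoch. Its height is at least all values attained so far by the moving walk, and strictly larger if the resting walk is the first one. So whenever the roles change, both walks are at ladder epochs. If the process is in $Q_c(0,0)$ and its next $l$ increments are good, the roles change within $l$ steps. Therefore
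\begin{equation}\label{eq:GW}
G\bigl(0,Q_c(0,0)\bigr)\le l\,\pi^{-l}\,W\bigl(Q_{c'}(0,0)\bigr).
\end{equation}
If the process is recurrent, \eqref{eq:GW} shows that some cube has infinite $W$-measure. If it is transient, we stop at the first entrance into $Q_{c'}(0,z)$ and use \eqref{eq:lip} and translation invariance in the free coordinates. This bounds the Green function in \eqref{eq:WG} by $G\bigl(0,Q_{2c'}(0,0)\bigr)$. So in the transient case,
\begin{equation}\label{eq:bounded}
\sup_{h,z}\,W\bigl(Q_c(h,z)\bigr)<\infty\quad\text{for every }\;c>0\,.
\end{equation}
\emph{Step 3: Fourier transform.} The transform of $(1-|t|)_+^2$ is $4(x-\sin x)/x^3$. Thus $\wh w$ is continuous, strictly positive, and bounded by $C\prod_j(1+x_j^2)^{-1}$. By Step 2, recurrence is equivalent to $\int\wh w\,dW=\infty$.

Let $W_q$ be the finite measure obtained by counting each pair $(i,j)$ with weight $q^{i+j}$. It increases to $W$ as $q\uparrow1$. Its Fourier transform is $U_q(t,\theta)\,U_q(-t,\theta)$, where
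$$
\begin{aligned}
U_q(t,\theta)&=\sum_{n\ge0}q^n\,\Ex\bigl(e^{\ii tS_n+\ii\langle\theta,Z_n\rangle}\,;\,n\text{ is a ladder epoch}\bigr)\\
&=\exp\Biggl(\sum_{n\ge1}\frac{q^n}n\,\Ex\bigl(e^{\ii tS_n+\ii\langle\theta,Z_n\rangle}\,;\,S_n>0\bigr)\Biggr).
\end{aligned}
$$
The second equality is the Spitzer--Baxter identity for a half-space; see \cite[Ch. XVIII]{Fe} and {\sc Greenwood and Shaked}~\cite{GrSh}. By Fubini's theorem, the integral in the statement equals $\int\wh w\,dW_q$. Monotone convergence proves the criterion.
\\[3pt]
\emph{Step 4: the recurrent points.} In the recurrent case, compactness gives a point $\xi\in\Ll\times\R^s$ with $G\bigl(0,B(\xi,\delta)\bigr)=\infty$ for all $\delta$. Let $x\in\Ll$ and $\delta>0$. By irreducibility, there are $z$ and $n$ such that the process started at $\xi$ is in $B((x,z),\delta)$ at time $n$ with positive probability. By \eqref{eq:lip}, $G\bigl(0,B((x,z),2\delta)\bigr)=\infty$. By Lemma \ref{lem:dich}(a), the process started at $(x,z)$ visits $B((x,z),4\delta)$ infinitely often. By translation invariance, $z$ can be replaced with any $v$.
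\end{proof}

\begin{cor}\label{cor:free}
\emph{(a)} Suppose that $Y_1>0$ and that $(Y_1,-V_1)$ has the same law as $(Y_1,V_1)$. Then the process is recurrent if and only if $|1-\wh\mu|^{-2}$ is not integrable near the origin.
\\[3pt]
\emph{(b)} Suppose that $s=1$ and that $\mu$ is centred, with finite and non-singular covariance matrix. Then the process is recurrent, whatever the correlation.
\end{cor}

\begin{proof}
(a) Every $n$ is a ladder epoch, so $U_q=1/(1-q\wh\mu)$. By symmetry, the exponential in Theorem \ref{thm:free} equals $|1-q\wh\mu|^{-2}$. Now use Fatou's lemma and $|1-q\wh\mu|\ge q\,|1-\wh\mu|$.

(b) Let $i(x)$ and $j(x)$ be the first times when $S$, resp. $S'$, exceeds $x$. They are ladder epochs. The ladder heights have finite mean \cite[XVIII.5]{Fe}, so there is $c$ such that the overshoot over any level is at most $c$ with probability at least $1/2$. By Donsker's theorem, $(Z_{i(x)}+Z'_{j(x)})/x$ converges in law to a non-degenerate, possibly shifted, Cauchy distribution.

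Let $\Omega(x,u)$ be the event that both overshoots over $x$ are at most $c$ and $|Z_{i(x)}+Z'_{j(x)}|\le ux$. We apply the strong Markov property at the passages over $x-\sqrt x$. With probability tending to $1$, both walks are then still below $x$. Given this and the past, both overshoots over $x$ are at most $c$ with probability at least $1/4$. The free coordinates change by $o(x)$ in probability between the two passages. Hence there is $c_1>0$ with
$$
\liminf_{x\to\infty}\Prob\bigl(\Omega(x,u)\bigr)\ge c_1u\quad\text{for every }\;u\in(0,1]\,.
$$
Fix $l_0$. Sum over the integers $x\in(2^{l-1}M,2^lM]$ with $u=2^{-l}$, for $l=1,\dots,l_0$. Each pair of ladder epochs is counted at most $c+1$ times. Therefore
$$
\liminf_{M\to\infty}\frac1M\,W\bigl([-c,c]\times[-M,M]\bigr)\ge\frac{c_1l_0}{2(c+1)}\,.
$$
Since $l_0$ is arbitrary, \eqref{eq:bounded} fails, and the process is recurrent.
\end{proof}

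For example, let $Y_1>0$ with $\Prob[Y_1>y]\sim c\,y^{-\alpha}$, where $0<\alpha<1$. Let $V_1$ be independent of $Y_1$ and symmetric, with $1-\Ex(e^{\ii\langle\theta,V_1\rangle})$ of order $\|\theta\|^\beta$ near $0$. Then $|1-\wh\mu|$ is of order $|t|^\alpha+\|\theta\|^\beta$. By (a), the process is recurrent if and only if $1/\alpha+s/\beta\le2$.

One question is left open by Theorem \ref{thm:class}. For finitely supported step laws, what is the smallest dimension in which an essential class can be non-recursive? It lies between $2$ and $7$.

\begin{thebibliography}{99}

\bibitem{Br} Br\'emont, J.: \emph{On homogeneous and oscillating random walks on the integers.} arXiv:2110.07215.

\bibitem{ChFu} Chung, K. L., and Fuchs, W. H. J.: \emph{On the distribution of values of sums of random variables.} Mem. Amer. Math. Soc. {\bf 6} (1951).

\bibitem{CMW} da Costa, C., Menshikov, M., and Wade, A.: \emph{Passage-times for partially-homogeneous reflected random walks on the quadrant.} arXiv:2307.07458.

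\bibitem{DeWa} Denisov, D., and Wachtel, V.: \emph{Random walks in cones.} Ann. Probab. {\bf 43} (2015), 992--1044.

\bibitem{Fe} Feller, W.: \emph{An Introduction to Probability Theory and its Applications, Vol. II.} 2nd edition, Wiley, 1971.

\bibitem{Ga1} Gamarnik, D.: \emph{On deciding stability of constrained homogeneous random walks and queueing systems.} Math. Oper. Res. {\bf 27} (2002), 272--293.

\bibitem{Ga2} Gamarnik, D.: \emph{On the undecidability of computing stationary distributions and large deviation rates for constrained random walks.} Math. Oper. Res. {\bf 32} (2007), 257--265.

\bibitem{GrSh} Greenwood, P., and Shaked, M.: \emph{Fluctuations of random walk in $\R^d$ and storage systems.} Adv. Appl. Probab. {\bf 9} (1977), 566--587.

\bibitem{HoPa} Hopcroft, J., and Pansiot, J.-J.: \emph{On the reachability problem for 5-dimensional vector addition systems.} Theoret. Comput. Sci. {\bf 8} (1979), 135--159.

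\bibitem{Ke} Kemperman, J. H. B.: \emph{The oscillating random walk.} Stochastic Process. Appl. {\bf 2} (1974), 1--29.

\bibitem{KlWo} Kloas, J., and Woess, W.: \emph{Multidimensional random walk with reflections.} Stochastic Process. Appl. {\bf 129} (2019), 336--354. arXiv:1704.06055.

\bibitem{Ma} Matiyasevich, Yu. V.: \emph{Hilbert's Tenth Problem.} MIT Press, 1993.

\bibitem{Mi} Minsky, M. L.: \emph{Computation: Finite and Infinite Machines.} Prentice-Hall, 1967.

\bibitem{PeWo1} Peign\'e, M., and Woess, W.: \emph{Stochastic dynamical systems with weak contractivity properties I. Strong and local contractivity.} Colloq. Math. {\bf 125} (2011), 31--54.

\bibitem{PeWo2} Peign\'e, M., and Woess, W.: \emph{Recurrence of two-dimensional queueing processes, and random walk exit times from the quadrant.} Ann. Appl. Probab. {\bf 31} (2021), 2519--2537.

\end{thebibliography}
\end{document}
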